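\documentclass[11pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A sharp bound for the first eigenvalue of tetrahedral surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the first positive eigenvalue of the Laplacian on the surface of
a tetrahedron is at most $4\pi^2/(\sqrt3A)$, where $A$ is the surface area,
and that only regular tetrahedra give equality. The bound holds for every flat
sphere with at most four cone points of positive curvature. This solves the
polyhedral version of Hersch's problem for four vertices. We also show that
the deficit in the bound is comparable to the relative difference between the
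longest and the shortest edge.
\end{abstract}

\maketitle

\section{Introduction}

Our main result is an isoperimetric inequality for the surface of a
tetrahedron.

\begin{thm}\label{main}
Let $\Sigma$ be the boundary of a tetrahedron or, more generally, a sphere
with a flat metric having at most four cone points, all of angle less than
$2\pi$. Let $A$ be its area. Then the first positive eigenvalue
$\lambda_\Sigma$ of the Laplacian on $\Sigma$ satisfies
\begin{equation}\label{bound}
  \lambda_\Sigma\leq\frac{4\pi^2}{\sqrt3\,A}.
\end{equation}
Equality holds if and only if $\Sigma$ is isometric to the boundary of a
regular tetrahedron.
\end{thm}

We use the Friedrichs Laplacian. Thus $\lambda_\Sigma$ is the infimum of
$\int_\Sigma|\nabla u|^2/\int_\Sigma u^2$ over nonzero Lipschitz functions
with mean zero.

Hersch \cite{H} proved that $\lambda_\Sigma A\leq8\pi\approx25.13$ for all
metrics on the sphere, with equality for the round one. The polyhedral version
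of his problem asks for the best convex polyhedron with a given number of
vertices. Theorem \ref{main} answers it for four vertices, with the constant
$4\pi^2/\sqrt3\approx22.79$. We know of no earlier bound better than $8\pi$
that is valid for all tetrahedra. The spectrum of the regular tetrahedron is
explicit, see \cite{GKSW}. We recall that its local maximality has been
studied before, although we cannot give a reference, and we claim no priority
for the local statement.

The corresponding planar question concerns the first positive Neumann
eigenvalue of polygons of given area. The regular polygon was shown to be the
maximizer by Laugesen and Siudeja \cite{LS} for triangles, by Endo and Osting
\cite{EO} for convex quadrilaterals, and by Luo and Xie \cite{LX} and Wang
\cite{W} for any number of sides. These results apply to tetrahedra that have
collapsed to doubly covered polygons, but not to the others.

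One more family was accessible before. The quotient of a flat torus by
$x\mapsto-x$ is a sphere with four cone angles equal to $\pi$. It has the same
first eigenvalue as the torus and half of its area. For these surfaces
\eqref{bound} is Berger's theorem \cite{B} that the equilateral torus is the
best flat torus. They form a two-parameter family inside the five-parameter
family of shapes of tetrahedra. Nadirashvili \cite{N} extended Berger's bound
to all metrics on the torus, and every tetrahedral surface has a torus as a
branched double cover. This does not give \eqref{bound}, since passing to a
cover can only lower the first eigenvalue.

We can also say how quickly the eigenvalue drops away from the maximizer.

\begin{thm}\label{stab}
There are absolute constants $c,C>0$ with the following property. If $\Sigma$
bounds a tetrahedron with shortest edge $\ell_{\min}$ and longest edge
$\ell_{\max}$, then
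\[
  c\Bigl(1-\frac{\ell_{\min}}{\ell_{\max}}\Bigr)
  \leq1-\frac{\sqrt3\,A\lambda_\Sigma}{4\pi^2}
  \leq C\Bigl(1-\frac{\ell_{\min}}{\ell_{\max}}\Bigr).
\]
\end{thm}

Our method relies on the fact that all tetrahedra are affinely equivalent. It
says nothing about more vertices, or about cone angles greater than $2\pi$.
The analogy with polygons suggests the following.

\begin{con}
Among convex polyhedral surfaces of given area with at most $6$, respectively
$12$, vertices, the first positive eigenvalue is largest for the regular
octahedron, respectively the regular icosahedron.
\end{con}

The proof of Theorem \ref{main} has an analytic part and a geometric part. In
the first, given in Section 2, we combine two kinds of test functions. The
eigenfunctions of the regular tetrahedron, transplanted by an affine map as in
\cite{LS}, give the exact constant, but their energy blows up when a face
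degenerates. The coordinate functions, used on submanifolds by Reilly
\cite{R}, have bounded energy but lose a factor $12/\pi^2$. We take a linear
combination whose coefficients depend on the shape. This device was used for
Dirichlet eigenvalues of triangles by Siudeja \cite{S}. As in the planar
constructions of \cite{LX,W}, the test function is vector valued, and the
affine map acts on its values as well as on its argument.

The second part, in Sections 3 to 5, is an elementary inequality involving the
areas of the faces. Theorem \ref{stab} is proved in Section 6. All numerical
values below are evaluations of explicit elementary expressions.

\section{Test functions and notation}

We first check the equality in \eqref{bound}. The surface of the regular
tetrahedron with edge $\ell$ is the quotient of the torus
$\mathbb R^2/2\Lambda$ by $x\mapsto-x$, where $\Lambda$ is the triangular
lattice with side $\ell$. The first positive eigenvalue of this torus is
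$4\pi^2/(3\ell^2)$, and it has an even eigenfunction. Since $A=\sqrt3\ell^2$,
we get $\lambda_\Sigma A=4\pi^2/\sqrt3$.

Now let $v_0,\dots,v_3\in\mathbb R^3$ be points of which no three are
collinear. Let $F_i$ be the triangle spanned by the points other than $v_i$,
and let $\Sigma$ be obtained by gluing these four triangles along their common
edges. We allow the points to be coplanar. This covers all the surfaces in
Theorem \ref{main}. Indeed, by Alexandrov's theorem \cite{A}, a flat sphere
with at most four cone points, all of angle less than $2\pi$, is isometric to
the boundary of a tetrahedron, to a doubly covered convex quadrilateral, or to
a doubly covered triangle. In the last case we put the fourth point inside the
triangle.

Set
\[
 \nu_0=(1,1,1),\quad\nu_1=(1,-1,-1),\quad
 \nu_2=(-1,1,-1),\quad\nu_3=(-1,-1,1).
\]
Each coordinate of $\nu_i$ is the product of the other two, and
$\nu_i\cdot\nu_j=4\delta_{ij}-1$. After a translation $\sum v_i=0$. Then there
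are vectors $b_1,b_2,b_3$ such that $v_i=\sum_k\nu_{ik}b_k$. Let
$g=(b_j\cdot b_k)$ be their Gram matrix. We rescale so that $\tr g=3$ and put
\[
  W=w^2=\tfrac16\|g-I\|^2,\qquad w\geq0,
\]
where the norm is the Hilbert--Schmidt norm. The tetrahedron is regular
exactly when $W=0$. As $g-I$ has trace zero,
\begin{equation}\label{spec}
  \text{the eigenvalues of $g$ lie in }[1-2w,1+2w].
\end{equation}

Let $\Gamma$ be the cofactor matrix of $g$. It is the Gram matrix of
$b_2\times b_3$, $b_3\times b_1$, $b_1\times b_2$, and
$\tr\Gamma=(9-\|g\|^2)/2=3(1-W)$. The area of $F_i$ is
\[
  A_i=2|\nu_{i1}\,b_2\times b_3+\nu_{i2}\,b_3\times b_1
        +\nu_{i3}\,b_1\times b_2|=2\sqrt3\,a_i,
  \qquad a_i^2=\tfrac13\,\nu_i\cdot\Gamma\nu_i .
\]
We describe the distribution of these areas by
\[
  a=\frac14\sum_ia_i,\quad r_i=\frac{a_i}a,\quad m=\min_ir_i,\quad
  q=\frac14\sum_i(r_i-1)^2,\quad H=\frac14\sum_i\frac1{r_i}.
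\]
Since $\frac14\sum a_i^2=\frac13\tr\Gamma$, we have
\begin{equation}\label{area}
  A=8\sqrt3\,a,\qquad a^2(1+q)=1-W.
\end{equation}
In particular $W<1$.

\begin{lem}
We have
\begin{gather}
  \tfrac13(1-m)^2\leq q\leq1,\qquad 1\leq H\leq1+q/m,\label{elem}\\
  m^2(1-W)\geq(1+q)\bigl(\tfrac34-3W\bigr).\label{small}
\end{gather}
\end{lem}

\begin{proof}
The numbers $r_i$ have mean $1$. No face is larger than the other three
together, so $0<r_i\leq2$ and $q\leq1$. One of the numbers $r_i-1$ equals
$m-1$ and the other three add up to $1-m$. This gives the lower bound for $q$.
The bounds for $H$ follow from $1/r=2-r+(r-1)^2/r$.

Let $x_1\leq x_2\leq x_3$ be the eigenvalues of $g$. The least eigenvalue of
$\Gamma$ is
\[
  x_1x_2=\tr\Gamma-x_3(3-x_3)\geq3(1-W)-\tfrac94 .
\]
Hence $m^2a^2\geq\frac34-3W$, and \eqref{small} follows from \eqref{area}.
\end{proof}

Let $\xi_k$ be the function on $\Sigma$ which is affine on each face and
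equals $\nu_{ik}$ at $v_i$. The map $\sum\xi_kb_k$ is an isometry on each
face, so
\begin{equation}\label{two}
  \sum_{j,k}g_{jk}\nabla\xi_j\cdot\nabla\xi_k=2.
\end{equation}
We will need a bound for the diagonal part of this sum. Define
\begin{equation}\label{defy}
  P=\frac{(1+q)(1+2W)H}{1-W}\geq1,\qquad
  y=\frac{P-1}{P+1}=\tanh\bigl(\tfrac12\log P\bigr)\in[0,1).
\end{equation}

\begin{lem}\label{diag}
We have
\[
  \frac1A\int_\Sigma\sum_kg_{kk}|\nabla\xi_k|^2\leq1+P=\frac2{1-y}.
\]
\end{lem}

\begin{proof}
Fix a face $F_i$ and write $\nu_i=(\epsilon_1,\epsilon_2,\epsilon_3)$. Put
$\gamma=(g_{23},g_{13},g_{12})$, and let $j,l$ denote the two indices
different from $k$. The function $\xi_k$ is constant on one edge of $F_i$, of
squared length
\[
  \ell_k^2=4|\epsilon_jb_j-\epsilon_lb_l|^2
  =4(g_{jj}+g_{ll}-2\epsilon_k\gamma_k).
\]
Its value at the opposite vertex of $F_i$ differs by $2$. Therefore
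$|\nabla\xi_k|=\ell_k/A_i$ on $F_i$.

The entries of $\Gamma$ are $\Gamma_{kk}=g_{jj}g_{ll}-\gamma_k^2$ and
$\Gamma_{jl}=\gamma_j\gamma_l-g_{kk}\gamma_k$. Hence
\begin{align*}
  \sum_kg_{kk}\ell_k^2
   &=8\tr\Gamma+8|\gamma|^2-8\sum_k\epsilon_kg_{kk}\gamma_k,\\
  3a_i^2&=\tr\Gamma+(\nu_i\cdot\gamma)^2-|\gamma|^2
          -2\sum_k\epsilon_kg_{kk}\gamma_k .
\end{align*}
We eliminate the last sum and use $2|\gamma|^2\leq\|g-I\|^2=6W$ to get
\[
  \sum_kg_{kk}\ell_k^2
  =12a_i^2+4\tr\Gamma+12|\gamma|^2-4(\nu_i\cdot\gamma)^2
  \leq12(a_i^2+1+2W).
\]
So the integral over $F_i$ is at most $2\sqrt3\,(a_i+(1+2W)/a_i)$. Summing
over $i$ and dividing by $A$ gives $1+(1+2W)H/a^2$, which is $1+P$ by
\eqref{area}.
\end{proof}

For a function $h$ on $[-1,1]$ write $\av h=\frac12\int_{-1}^1h(t)\,dt$.

\begin{lem}\label{mom}
Let $f$ be a smooth odd function on $[-1,1]$ with $f(1)=1$, and let $j\neq k$.
On every face, the mean values of
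\[
  f(\xi_k)^2,\qquad f(\xi_j)f(\xi_k),\qquad f'(\xi_k)^2,\qquad
  f'(\xi_j)f'(\xi_k)
\]
are $\av{f^2}$, $0$, $\av{f'^2}$ and $1$, respectively. The mean value of
$f(\xi_k)$ on $\Sigma$ is $-\av{tf}p_k$, where $p=\frac14\sum_ir_i\nu_i$.
Moreover $|p|^2=q$.
\end{lem}

\begin{proof}
The pair $(\xi_j,\xi_k)$ maps a face affinely onto one of the halves into
which a diagonal cuts the square $[-1,1]^2$. The four listed functions do not
change under $(\xi_j,\xi_k)\mapsto(-\xi_j,-\xi_k)$. Hence their means over the
half equal their means over the square. This proves the first claim, because
$\av f=0$ and $\av{f'}=1$.

On $F_i$ the variable $\xi_k$ has density $(1-\nu_{ik}t)/2$, and $F_i$ carries
the fraction $r_i/4$ of the area. This gives the mean of $f(\xi_k)$. Finally
$p=\frac14\sum(r_i-1)\nu_i$, and $\nu_i\cdot\nu_j=4\delta_{ij}-1$ gives
$|p|^2=q$.
\end{proof}

We can now estimate the eigenvalue. Put
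\[
  \beta=\frac{12}{\pi^2}-1=0.21585\ldots,\qquad
  \Phi(w,q)=\sqrt{\frac{1+q}{1-w^2}}\,\Bigl(1-\frac{(1+2w)q}9\Bigr).
\]

\begin{prop}\label{ray}
We have
\[
  \lambda_\Sigma A\leq\frac{4\pi^2}{\sqrt3}\cdot\frac{1+\beta y}{\Phi(w,q)}.
\]
\end{prop}

\begin{proof}
Let $z=1-y$ and $s=\pi^2/8$. Our test function is
\[
  \Psi=\sum_kf(\xi_k)\,b_k,\qquad f(t)=y\,t+z\sin\frac{\pi t}2 .
\]
Direct integration gives
\[
  \av{f'^2}=1+(s-1)z^2,\qquad \av{f^2}=\frac{y^2}3+\frac{yz}s+\frac{z^2}2 .
\]
The gradients $\nabla\xi_k$ are constant on each face. So \eqref{two} and
Lemmas \ref{diag} and \ref{mom} give
\[
  \frac1A\int_\Sigma|\nabla\Psi|^2
  =2+\frac{(s-1)z^2}A\int_\Sigma\sum_kg_{kk}|\nabla\xi_k|^2\leq2(y+sz).
\]
Let $\overline\Psi$ be the mean of $\Psi$. By Lemma \ref{mom}, \eqref{spec}
and the Cauchy--Schwarz inequality $\av{tf}^2\leq\av{f^2}/3$,
\[
  \frac1A\int_\Sigma|\Psi-\overline\Psi|^2
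  =3\av{f^2}-\av{tf}^2\,p\cdot gp
  \geq3\av{f^2}\Bigl(1-\frac{(1+2w)q}9\Bigr)>0.
\]
Next, $y+z=1$ and
\[
  (3y+2sz)\av{f^2}-(y+sz)(y+z)^2
  =\frac{9-6s-s^2}{3s}\,y^2z+\Bigl(\frac52-2s\Bigr)yz^2 .
\]
Both coefficients are positive, since $s<1.24$. Therefore
\[
  \frac{y+sz}{\av{f^2}}\leq3y+2sz=\frac{\pi^2}4(1+\beta y).
\]
We apply the definition of $\lambda_\Sigma$ to the three components of
$\Psi-\overline\Psi$ and add the results. This yields
\[
  \lambda_\Sigma\leq\frac{\pi^2}6\cdot\frac{1+\beta y}{1-(1+2w)q/9}.
\]
It remains to multiply by $A=8\sqrt3\sqrt{(1-W)/(1+q)}$.
\end{proof}

Theorem \ref{main}, including the uniqueness of the maximizer, will follow
from Proposition \ref{ray} and the inequality
\begin{equation}\label{goal}
  \Phi(w,q)\geq1+\beta y+\frac W{1000}.
\end{equation}
Since $y<1$, $W<1$ and $\beta<0.216<1/4.6$, each of the conditions
\begin{align}
  \Phi(w,q)&\geq1.217,\label{c1}\\
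  4.6\,(\Phi(w,q)-1)-y&\geq W/100\label{c2}
\end{align}
implies \eqref{goal}. We will use two facts repeatedly. First, $\log\Phi$ is
concave in $q\in[0,1]$, so on any interval of values of $q$ the minimum of
$\Phi$ is attained at an endpoint. Second,
\begin{equation}\label{three}
  \frac d{dW}\log\frac{1+2W}{1-W}=\frac3{1+W-2W^2}\leq3
  \qquad\text{for }0\leq W\leq\tfrac12 .
\end{equation}
The next three sections treat, in order,
\begin{itemize}
  \item elongated tetrahedra: $W\geq2/5$,
  \item tetrahedra without a small face: $W<2/5$ and $m\geq1/2$,
  \item tetrahedra with a small face: $W<2/5$ and $m<1/2$.
\end{itemize}

\section{Case: $W\geq2/5$}

The function $\sqrt{1+q}\,(1-q/3)$ is log-concave on $[0,1]$, with the values
$1$ and $2\sqrt2/3$ at the endpoints. Since $w<1$, we obtain
\[
  \Phi(w,q)\geq\frac{\sqrt{1+q}\,(1-q/3)}{\sqrt{1-W}}
  \geq\frac{2\sqrt2}3\sqrt{\frac53}=\sqrt{\frac{40}{27}}>1.217 .
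\]
Thus \eqref{c1} holds.

\section{Case: $W<2/5$ and $m\geq1/2$}

This case contains the regular tetrahedron. The point $(r_0,\dots,r_3)$ lies
in the polytope given by $1/2\leq r_i\leq2$ and $\sum r_i=4$. Its vertices are
the permutations of $(\frac12,\frac12,1,2)$. As $q$ is a convex function of
the $r_i$, we have $q\leq3/8$. By \eqref{elem} we also have $H\leq1+2q$. So
\eqref{defy} and \eqref{three} give
\[
  y\leq\tfrac12\log P\leq\tfrac12\log(1+q)+\tfrac12\log(1+2q)+\tfrac32W .
\]

The number $u=(1+2w)q/9$ is less than $0.1$, so $\log(1-u)\geq-1.06\,u$. From
$\Phi-1\geq\log\Phi$ and $-\log(1-W)\geq W$ we get
\[
  4.6\,(\Phi-1)\geq2.3\log(1+q)+2.3\,W-0.542\,q-1.084\,wq .
\]
We subtract the two estimates and use $0.7w^2-1.084\,wq\geq-0.42\,q^2$. The
result is
\[
  4.6\,(\Phi-1)-y\geq0.1\,W+\psi(q),
\]
where
\[
  \psi(q)=1.8\log(1+q)-0.5\log(1+2q)-0.542\,q-0.42\,q^2 .
\]
This function is concave for $q\geq0$, because
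\[
  \psi''(q)=-\frac{1.8}{(1+q)^2}+\frac2{(1+2q)^2}-0.84\leq0.2-0.84 .
\]
Also $\psi(0)=0$ and $\psi(3/8)>0.03$. Hence $\psi\geq0$ on $[0,3/8]$, and
\eqref{c2} holds.

\section{Case: $W<2/5$ and $m<1/2$}

A small face forces the tetrahedron to be far from regular. By \eqref{elem}
we have $q>1/12$. If $W\leq3/16$, then \eqref{small} gives
$\frac14(1-W)>\frac{13}{12}(\frac34-3W)$, that is $W>3/16$, a contradiction.
Therefore
\[
  w>w_0=\sqrt3/4 .
\]
For $w_0\leq w<1$ and $0\leq q\leq1$ we have
\begin{equation}\label{mono}
  \partial_w\log\Phi=\frac w{1-w^2}-\frac{2q}{9-(1+2w)q}
  \geq\frac{16}{13}\,w-\frac{2q}{9-3q}>0 .
\end{equation}
Two ranges are now covered by \eqref{c1}.
\begin{itemize}
\item Let $q\geq1/2$. We have $\Phi(w_0,1/2)>1.2178$ and $\Phi(w_0,1)>1.243$.
  So \eqref{c1} follows from \eqref{mono} and log-concavity in $q$.
\item Let $m\leq1/10$. Then $q\geq0.27$ by \eqref{elem}, and \eqref{small}
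  gives $0.01(1-W)\geq1.27(\frac34-3W)$. Hence $w>0.498$. We have
  $\Phi(0.498,0.27)>1.221$ and $\Phi(0.498,1)>1.243$, so \eqref{c1} follows in
  the same way.
\end{itemize}

We are left with $1/12<q<1/2$ and $m>1/10$. By \eqref{elem},
\[
  H\leq H_*(q)=1+\frac q{\max\{\frac1{10},\,1-\sqrt{3q}\}} .
\]
Let $Y(w,q)$ be the value of $y$ obtained from \eqref{defy} when $H$ is
replaced by $H_*(q)$. Then $y\leq Y(w,q)$, and $Y$ is increasing in $q$. The
function $\Phi(w_0,q)$ is increasing on $[0,1/2]$ as well. Indeed,
$(1+2w_0)/9<0.21$, so its logarithmic derivative is at least
$\frac13-\frac{0.21}{0.895}>0$. In particular $\Phi\geq\Phi(w_0,0)>1$ in the
present range.

For $q\leq1/2$ and $w\geq w_0$ we have $2q/(9-3q)\leq2/15<w/3$. So
\eqref{mono} gives $4.6\,\partial_w\Phi>4w$. On the other hand,
\eqref{three} gives $\partial_wY\leq3w$ for $w^2\leq2/5$. Consequently
\[
  4.6\,(\Phi(w,q)-1)-y\geq4.6\,(\Phi(w_0,q)-1)-Y(w_0,q).
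\]
For $q\in[q_1,q_2]$ the right side is at least
$4.6\,(\Phi(w_0,q_1)-1)-Y(w_0,q_2)$. At $w=w_0$ the formulas are
\[
  \Phi=\frac{4\sqrt{1+q}}{\sqrt{13}}\Bigl(1-\frac{2+\sqrt3}{18}\,q\Bigr),
  \qquad
  Y=\frac{22(1+q)H_*(q)-13}{22(1+q)H_*(q)+13}.
\]
Five intervals are enough.
\[
\begin{array}{c|c|c}
 [q_1,q_2]&4.6\,(\Phi(w_0,q_1)-1)&Y(w_0,q_2)\\ \hline
 {[1/12,\,1/5]}&>0.619&<0.587\\
 {[1/5,\,1/4]}&>0.758&<0.717\\
 {[1/4,\,3/10]}&>0.809&<0.796\\
 {[3/10,\,2/5]}&>0.856&<0.845\\
 {[2/5,\,1/2]}&>0.937&<0.877
\end{array}
\]
In each row the difference exceeds $0.01$, so \eqref{c2} holds. This completes
the proof of \eqref{goal} and of Theorem \ref{main}.

\section{Stability}

Here we prove Theorem \ref{stab}. Write
\[
  \Delta=1-\frac{\sqrt3\,A\lambda_\Sigma}{4\pi^2},\qquad
  \delta=1-\frac{\ell_{\min}}{\ell_{\max}} .
\]
The six squared edge lengths are $4(g_{jj}+g_{ll}\pm2g_{jl})$, $j<l$. Their
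mean is $8$, and they are related to the entries of $g$ by an invertible
linear map. Hence $w$ is comparable to $\ell_{\max}^2-\ell_{\min}^2$. Since
$8\leq\ell_{\max}^2\leq48$, it is also comparable to $\delta$. So it suffices
to show that $\Delta$ is comparable to $w$.

Proposition \ref{ray} and \eqref{goal} give
\[
  \frac W{1220+W}\leq\Delta\leq1 .
\]
This settles the question when $w$ is bounded away from $0$. From now on $w$
is small.

The affine map from the regular tetrahedron with $g=I$ distorts lengths by a
factor $1+O(w)$. It changes the area, the energies and the variances of
functions by factors of the same form. Thus $\Delta=O(w)$.

For the opposite bound we use the span of the three functions
$u_k=\sin(\pi\xi_k/2)$. Let $D=I-g$, and split it into its diagonal part $D'$
and its off-diagonal part $D''$. Put $d=(D_{23},D_{13},D_{12})$ and
$G=g^{-1}=I+D+O(w^2)$. The $\xi_k$ are restrictions of linear functions on
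$\mathbb R^3$ whose gradients have Gram matrix $G$, and $\nu_i\cdot\xi$ is
constant on $F_i$. Therefore the matrix $E$ of the mean values of
$\nabla\xi_j\cdot\nabla\xi_k$ on $\Sigma$ is
\[
  E=G-\frac14\sum_ir_i\,\frac{(G\nu_i)(G\nu_i)^T}{\nu_i\cdot G\nu_i}.
\]
Up to errors $O(w^2)$ we have $\nu_i\cdot G\nu_i=3+2\nu_i\cdot d$ and
$r_i=1+\nu_i\cdot d/3$. Moreover $\frac14\sum\nu_i\nu_i^T=I$ and
$\frac14\sum(\nu_i\cdot d)\nu_i\nu_i^T=D''$. It follows that $q=O(w^2)$ and
\[
  E=\tfrac23I+\tfrac13D'+\tfrac49D''+O(w^2).
\]

By Lemma \ref{mom}, the covariance matrix of the $u_k$ is
$\frac12I+O(w^2)$, and the matrix of the mean values of
$\nabla u_j\cdot\nabla u_k$ is
\[
  \frac{\pi^2}{12}I+N+O(w^2),\qquad N=\frac{\pi^2}{24}D'+\frac49D'' .
\]
The symmetric matrix $N$ has trace zero, so its least eigenvalue is at most
$-\|N\|/\sqrt6$. Since $4/9>\pi^2/24$ and $\|D\|=\sqrt6\,w$, this is at most
$-\pi^2w/24$. Hence
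\[
  \lambda_\Sigma\leq\frac{\pi^2}6\Bigl(1-\frac w2+O(w^2)\Bigr).
\]
By \eqref{area}, $A=8\sqrt3+O(w^2)$. We conclude that $\Delta\geq w/2-O(w^2)$,
and Theorem \ref{stab} follows.

\end{document}
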